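\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\<{\langle}
\def\>{\rangle}
\def\Ha{\mathcal H}
\def\Be{\mathcal B}
\def\Ce{\mathcal C}
\def\Me{\mathcal M}
\def\Ne{\mathcal N}
\def\Tr{\mathrm{Tr}\,}
\def\ketbra#1#2{|{#1}\rangle\langle{#2}|}

\title{On the decoherence free algebra and the reversible part of a quantum channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Carbone and Jen\v cov\'a states that, for a quantum channel on $B(\Ha)$ with a faithful normal invariant state, the decoherence free algebra $\Ne$ equals the reversible subalgebra $\Me_r$. We give a short proof, based on the Arzel\`a--Ascoli theorem, that $\Me_r$ is always the largest subalgebra on which the channel is a *-automorphism. Thus $\Ne=\Me_r$ exactly when the channel maps $\Ne$ onto itself. The original proof treats this surjectivity as automatic. An explicit example shows that it can fail, so the theorem is false as literally stated and the correction is necessary.
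\end{abstract}

\section{Introduction}

The powers of a quantum channel $\Phi$ describe an open quantum system in discrete time, and a basic problem is to identify the observables which keep evolving as in a closed system. When $\Phi$ has a faithful normal invariant state there are two candidates. The decoherence free algebra (DFA) $\Ne$ is the largest subalgebra on which $\Phi$ is a *-endomorphism, and is connected with environmental decoherence \cite{BO}. The reversible subalgebra $\Me_r$ comes from the Jacobs--de Leeuw--Glicksberg decomposition and is generated by the peripheral eigenvectors \cite{BGKS}.

In finite dimension the two algebras agree; see \cite{AFK} for a short proof. For uniformly continuous semigroups on $B(\Ha)$, equality was shown to be equivalent to the atomicity of $\Ne$ in \cite{FSU}, and was proved by means of direct integrals in \cite{SU}. The main theorem of Carbone and Jen\v cov\'a \cite[Theorem 1]{CJ} asserts $\Ne=\Me_r$ for every channel on $B(\Ha)$ with a faithful normal invariant state. Their argument has two parts. They prove that the unit ball of $\Me_r$ is $\bigcap_n\Phi^n(\Be_1)$, where $\Be_1$ is the unit ball of $B(\Ha)$. They also quote, as a known fact, that $\Phi$ restricts to a *-automorphism of $\Ne$ \cite[Proposition 4(ii)]{CJ}.

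The first part is correct, but the quoted fact is not, and \emph{the theorem is false as stated}. We construct a channel on $B(\Ha)$, with a faithful normal invariant state, for which $\Me_r=\mathbb CI$ while $\Ne$ has no minimal projections. We know of no earlier counterexample. What we prove instead is that $\Me_r=\bigcap_n\Phi^n(\Ne)$ under the original hypotheses. So the theorem holds in full generality if ``endomorphism'' is replaced by ``automorphism'' in the description of the DFA. With the original definition, we obtain $\Ne=\Me_r$ whenever $\Phi(\Ne)=\Ne$, and these are all the cases in which it is true.

The proof in \cite{CJ} rests on the structure of the minimal ideal of a compact semitopological semigroup, a Hahn--Banach separation, sequential properties of weakly compact sets, and a theorem turning weak convergence of normal states into norm convergence. We need none of these. The invariant state provides a metric in which $\Be_1$ is compact and $\Phi$ does not increase distances, so the Arzel\`a--Ascoli theorem applies to the powers of $\Phi$. The rest is the Schwarz inequality and its case of equality.

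Several ingredients are borrowed. The use of the set $\bigcap_n\Phi^n(\Be_1)$ comes from \cite{CJ}, where it is inspired by Arveson \cite{Arveson}. Passing from a convergent sequence of powers to the differences of the exponents is a standard device, used in \cite[Section 2]{Arveson}; the underlying recurrence argument in compact metric spaces goes back to \cite{FH}. The algebra $\bigcap_n\Phi^n(\Ne)$ is, in our setting, the multiplicative core of St\o rmer \cite{Stormer}.

Section \ref{section:main} contains the proof, followed by the consequences for conditional expectations and the extensions to atomic algebras and continuous time. The counterexample is in Section \ref{section:example}.

\section{Decoherence free algebra and reversible subalgebra}\label{section:main}

Throughout, $\Ha$ is a separable Hilbert space and $\Be_1$ is the closed unit ball of $B(\Ha)$, which is weak* compact. A channel is a normal unital completely positive map $\Phi$ on $B(\Ha)$, and $\Phi_*$ is its preadjoint on the trace class.

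Every unital completely positive map $T$ satisfies the Schwarz inequality $T(X)^*T(X)\le T(X^*X)$. Its multiplicative domain $\Me(T)$ is the set of those $X$ for which equality holds both for $X$ and for $X^*$. By Choi's theorem \cite{choi}, $\Me(T)$ is a C*-algebra and
\begin{equation}\label{eq:choi}
T(AXB)=T(A)T(X)T(B),\qquad A,B\in\Me(T),\ X\in B(\Ha).
\end{equation}
Write $\mathbf S$ for the closure of $\{\Phi^n,\ n\ge0\}$ in the topology of pointwise weak* convergence. We deal with three sets, the first two defined exactly as in \cite{CJ}:
\begin{itemize}
\item the decoherence free algebra
\[
\Ne:=\bigcap_n\Me(\Phi^n);
\]
\item the reversible subalgebra
\[
\Me_r:=\{X\in B(\Ha):\ T(X^*X)=T(X)^*T(X)\mbox{ for all }T\in\mathbf S\};
\]
\item the multiplicative core
\[
\Ne_\infty:=\bigcap_n\Phi^n(\Ne).
\]
\end{itemize}
We do not assume it known that $\Me_r$ is an algebra.

\subsection{Two norms given by an invariant state}

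From now on, $\rho$ is the density of a faithful normal invariant state. Put $\|X\|_2:=(\Tr[\rho X^*X])^{1/2}$. Each $T\in\mathbf S$ is unital, completely positive and preserves the state, so that
\[
\|X\|_2^2-\|T(X)\|_2^2=\Tr\big[\rho\,\big(T(X^*X)-T(X)^*T(X)\big)\big]\ge0 .
\]
Since $\rho$ is faithful, this gives
\begin{equation}\label{eq:Mr}
X\in\Me_r\quad\Longleftrightarrow\quad\|T(X)\|_2=\|X\|_2\ \mbox{ for all }T\in\mathbf S .
\end{equation}
Likewise, $X\in\Ne$ if and only if $\|\Phi^n(X)\|_2$ and $\|\Phi^n(X^*)\|_2$ do not depend on $n\ge0$. Hence $\Phi$ maps $\Ne$ injectively into itself. Being an injective *-homomorphism of a C*-algebra, $\Phi|_\Ne$ preserves the operator norm.

The second norm is
\[
\|X\|_w:=\sup\{|\Tr[\sigma X]|:\ 0\le\sigma\le\rho\}.
\]

\begin{lemma}\label{lemma:metric}
$\|\cdot\|_w$ is a norm which induces the weak* topology on $\Be_1$, and $\|\Phi(X)\|_w\le\|X\|_w$ for all $X$.
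\end{lemma}

\begin{proof}
The inequality holds because $0\le\sigma\le\rho$ implies $0\le\Phi_*(\sigma)\le\rho$. If $\|X\|_w=0$, testing on $\sigma=\rho^{1/2}\ketbra vv\rho^{1/2}$ for unit vectors $v$ gives $\rho^{1/2}X\rho^{1/2}=0$, so $X=0$.

Given $\epsilon>0$, take a finite rank spectral projection $P$ of $\rho$ such that $\Tr[\rho(I-P)]\le\epsilon^2$. Write $X=PXP+(I-P)X+PX(I-P)$ and apply the Cauchy--Schwarz inequality for $\sigma$ to the last two terms. We get
\[
\|X\|_w\le\|PXP\|+2\epsilon\|X\|.
\]
Thus bounded weak* null nets tend to zero in $\|\cdot\|_w$. The identity map from $(\Be_1,\mbox{weak*})$ to $(\Be_1,\|\cdot\|_w)$ is then a continuous bijection from a compact space to a Hausdorff space, hence a homeomorphism.
\end{proof}

\subsection{Comparison of the algebras}

\begin{thm}\label{thm:main}
Let $\Phi$ be a channel on $B(\Ha)$ with a faithful normal invariant state. Then $\Me_r=\Ne_\infty$, this algebra is mapped onto itself by $\Phi$, and its unit ball is $K:=\bigcap_n\Phi^n(\Be_1)$. In particular,
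\[
\Ne=\Me_r\quad\Longleftrightarrow\quad\Phi(\Ne)=\Ne .
\]
\end{thm}

\begin{proof}
1. \emph{The points of $K$ are recurrent.} By Lemma \ref{lemma:metric}, the $\Phi^n$ are $1$-Lipschitz maps of the compact metric space $(\Be_1,\|\cdot\|_w)$ into itself. By the Arzel\`a--Ascoli theorem, a subsequence $\Phi^{n_j}$ converges uniformly on $\Be_1$. Thinning it out, we may assume that $m_j:=n_{j+1}-n_j\to\infty$. For $X\in K$, write $X=\Phi^{n_j}(Y_j)$ with $Y_j\in\Be_1$. Then
\begin{equation}\label{eq:rec}
\|\Phi^{m_j}(X)-X\|_w=\|\Phi^{n_{j+1}}(Y_j)-\Phi^{n_j}(Y_j)\|_w\to0 .
\end{equation}
In particular the compact set $\Phi(K)\subseteq K$ is dense in $K$, so $\Phi(K)=K$.

2. \emph{$K\subseteq\Me_r$.} Let $X\in K$, $T\in\mathbf S$ and $\epsilon>0$. Choose $n$ such that $\|T(X)-\Phi^n(X)\|_w<\epsilon$. For large $j$ we have $m_j\ge n$ and
\[
\|\Phi^{m_j-n}(T(X))-X\|_w\le\|T(X)-\Phi^n(X)\|_w+\|\Phi^{m_j}(X)-X\|_w<2\epsilon .
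\]
So $X$ is a weak* limit of operators $Z=\Phi^k(T(X))$, each of which satisfies $|\Tr[\rho X^*Z]|\le\|X\|_2\|T(X)\|_2$. In the limit we find $\|X\|_2\le\|T(X)\|_2$, and $X\in\Me_r$ by \eqref{eq:Mr}.

3. \emph{$\Me_r\cap\Be_1\subseteq K$.} Passing to a subsequence, we may assume that $\Phi^{m_j}$ converges uniformly on $\Be_1$ to some $F\in\mathbf S$. Each compact set $\Phi^n(\Be_1)$ contains $\Phi^{m_j}(\Be_1)$ for large $j$, so $F(\Be_1)\subseteq K$. By \eqref{eq:rec}, $F$ fixes $K$ pointwise. Thus $F$ is idempotent. As it is also contractive for the inner product norm $\|\cdot\|_2$, it is an orthogonal projection. For $X\in\Me_r\cap\Be_1$, \eqref{eq:Mr} now gives
\[
\|X-F(X)\|_2^2=\|X\|_2^2-\|F(X)\|_2^2=0,
\]
so that $X=F(X)\in K$.

4. \emph{Conclusion.} We have shown that $K$ is the unit ball of $\Me_r$. Since $K^*=K$, we have $\Me_r\subseteq\Ne$. Since $\Phi(K)=K$, it follows that $\Me_r=\Phi^n(\Me_r)\subseteq\Phi^n(\Ne)$ for all $n$. Conversely, $\Phi^n$ preserves the operator norm on $\Ne$, so $\Ne_\infty\cap\Be_1\subseteq K$. Hence $\Me_r=\Ne_\infty$, and this equals $\Ne$ if and only if $\Phi(\Ne)=\Ne$.
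\end{proof}

The map $F$ also yields the properties of $\Me_r$ that are usually taken from the Jacobs--de Leeuw--Glicksberg theory. Only in part (iii) below do we use a further result, Tomiyama's theorem \cite{tomiyama} that the range of a normal conditional expectation on $B(\Ha)$ is atomic, i.e.\ a direct sum of type I factors.

\begin{coro}\label{coro:exp}
Under the assumptions of Theorem \ref{thm:main}:
\begin{enumerate}
\item[(i)] $\Me_r$ is the largest *-subalgebra on which $\Phi$ acts as a *-automorphism.
\item[(ii)] $\Me_r$ is a von Neumann algebra and $F$ is a normal conditional expectation onto it, which preserves $\rho$ and commutes with $\Phi$. For every $X$, $\Phi^n(X-F(X))\to0$ in the weak* topology.
\item[(iii)] $\Me_r$ is atomic and is the weak* closed span of the eigenvectors of $\Phi$ with eigenvalues of modulus one.
\end{enumerate}
\end{coro}

\begin{proof}
(i) By the theorem, $\Phi$ is a *-automorphism of $\Me_r$. If it is a *-automorphism of $\Ce$, then $\Ce\subseteq\Ne$ and $\Ce=\Phi^n(\Ce)\subseteq\Phi^n(\Ne)$ for all $n$.

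(ii) On $\Be_1$, $F$ is a uniform limit of continuous maps, so $F$ is normal and its range $\Me_r=\ker(\mathrm{id}-F)$ is weak* closed. Since $\Me_r\subseteq\Me(F)$, \eqref{eq:choi} shows that $F$ is a conditional expectation. Like every element of $\mathbf S$, it preserves $\rho$ and commutes with $\Phi$. The sequence $\|\Phi^n(X-F(X))\|_w$ is nonincreasing and tends to zero along $(m_j)$, hence tends to zero.

(iii) Atomicity follows from (ii). Let $\tau$ be the normal trace on $\Me_r$ with value one on minimal projections, and let $D\in\Me_r$ be the density, with respect to $\tau$, of the invariant state restricted to $\Me_r$. The automorphism $\Phi|_{\Me_r}$ preserves both $\tau$ and the state. It therefore fixes $D$ and the projections $P_k=1_{[1/k,1]}(D)$, which increase to $I$. Since $\tau(P_k)\le k$, the invariant space $P_k\Me_rP_k$ is finite dimensional. On it $\Phi$ is a $\|\cdot\|_2$-isometry, so it is spanned by eigenvectors with unimodular eigenvalues. The union of these spaces is weak* dense in $\Me_r$. Conversely, if $X\in\Be_1$ and $\Phi(X)=\lambda X$ with $|\lambda|=1$, then $X=\Phi^n(\lambda^{-n}X)$ for all $n$, so $X\in K$.
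\end{proof}

The next two remarks cover the extensions indicated in \cite[Remark 2]{CJ}.

\begin{rem}
Theorem \ref{thm:main} holds for channels on any atomic von Neumann algebra. Represent the algebra as $\bigoplus_iB(\Ha_i)$ on $\bigoplus_i\Ha_i$, with the block diagonal trace class operators as predual. In the definition of $\|\cdot\|_w$ take $\sigma$ block diagonal, and in the proof of Lemma \ref{lemma:metric} take $v$ in one of the $\Ha_i$. Nothing else changes.
\end{rem}

\begin{rem}
Let $(\Phi_t)_{t\ge0}$ be a semigroup of channels preserving $\rho$, and define $\mathbf S$, $\Ne$, $\Me_r$ and $\Ne_\infty$ using all $t\ge0$. Since $\|\Phi_t(X)\|_2$ is nonincreasing in $t$, the algebra $\Ne$ is invariant under every $\Phi_t$ and is the DFA of $\Phi_1$. Hence $\Ne_\infty$ is the multiplicative core of $\Phi_1$. Also $\Me_r$ is the same as for $\Phi_1$: one inclusion is trivial, and the other is step 2 with a real time in place of $n$. So Theorem \ref{thm:main} holds in continuous time.

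If $\Phi_t=e^{t\mathcal L}$ with $\mathcal L$ bounded, then $\Ne$ is invariant under $\mathcal L$ and thus under $e^{-\mathcal L}$. In this case $\Phi_1(\Ne)=\Ne$ is automatic, and we recover the equality $\Ne=\Me_r$ of \cite{SU}.
\end{rem}

\section{An example: a shift with bit flip noise}\label{section:example}

We now show that $\Phi(\Ne)=\Ne$ does not follow from the existence of a faithful normal invariant state. Random translations on a group were used in \cite{SU,AFK} to produce non-atomic decoherence free algebras, for semigroups without such a state. We compose random translations with the standard shift endomorphism of $B(\Ha)$ (see \cite{BJP}). In terms of states, each step discards the first qubit of a half-infinite chain and then flips finitely many of the others at random.

Let $G$ be the countable group of finitely supported sequences $g=(g_1,g_2,\dots)$ in $\mathbb Z_2$, with standard generators $e_k$. On $\Ha=\ell^2(G)$ consider the commuting self-adjoint unitaries $U_g|h\>=|g+h\>$, and put $X_k:=U_{e_k}$. Identify $\Ha$ with $\mathbb C^2\otimes\Ha$ through $|g_1,g_2,\dots\>=|g_1\>\otimes|g_2,g_3,\dots\>$, so that $I_2\otimes X_k=X_{k+1}$.

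Let $\pi$ and $\nu$ be the laws of sequences of independent bits in which the $k$-th bit equals $1$ with probability
\[
p_k=2^{-k}\qquad\mbox{and}\qquad q_k=\frac1{2^{k+1}-2},\qquad k\ge1,
\]
respectively. These numbers lie in $(0,1)$ and are summable. So $\pi$ and $\nu$ are carried by $G$, by the Borel--Cantelli lemma, and give positive mass to each of its points. Define a channel and a faithful density by
\[
\Phi(A)=I_2\otimes\sum_{g\in G}\nu(g)\,U_gAU_g,\qquad\rho=\sum_{h\in G}\pi(h)\ketbra hh .
\]
Parts (i) and (ii) below already contradict \cite[Theorem 1]{CJ}, and their proof uses only the definitions.

\begin{prop}\label{prop:example}
For this channel:
\begin{enumerate}
\item[(i)] $\rho$ is invariant;
\item[(ii)] $X_1\in\Ne$, but $X_1\notin\Me_r$ and $X_1\notin\Phi(\Ne)$;
\item[(iii)] $\Ne$ is abelian and has no minimal projections, while $\Me_r=\mathbb CI$.
\end{enumerate}
\end{prop}

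\begin{proof}
(i) The density $\Phi_*(\rho)=\sum_g\nu(g)U_g(\mathrm{Tr}_{\mathbb C^2}\rho)U_g$ is diagonal. Its diagonal is the law of $(h_{k+1}+g_k)_{k\ge1}$, where $h$ and $g$ are independent with laws $\pi$ and $\nu$. These bits are independent, and the $k$-th one equals $1$ with probability
\[
p_{k+1}(1-q_k)+(1-p_{k+1})q_k=2^{-k-1}+\frac{1-2^{-k}}{2^{k+1}-2}=2^{-k}=p_k .
\]
Hence $\Phi_*(\rho)=\rho$.

(ii) As $X_k$ commutes with all $U_g$, we have $\Phi(X_k)=X_{k+1}$. Thus $\Phi^n(X_1)=X_{n+1}$ is unitary for every $n$, and $X_1\in\Ne$. On the other hand, $\<h|X_n|h'\>=0$ unless $h+h'=e_n$, so $X_n\to0$ in the weak* topology. Let $T\in\mathbf S$ be a cluster point of the sequence $(\Phi^n)$, which exists by weak* compactness. Then $T(X_1)=0$ and $T(X_1^*X_1)=I$, so $X_1\notin\Me_r$. Finally, $X_1$ flips the first qubit, so it is not in $I_2\otimes B(\Ha)$, which contains the range of $\Phi$.

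(iii) Let $\Ce=\{U_g,\ g\in G\}'$. On $\Ce$ the channel is the *-endomorphism $A\mapsto I_2\otimes A$, so $\Ce\subseteq\Ne$. Conversely, with $\bar A=\sum_g\nu(g)U_gAU_g$,
\[
\Phi(A^*A)-\Phi(A)^*\Phi(A)=I_2\otimes\sum_g\nu(g)\,(U_gAU_g-\bar A)^*(U_gAU_g-\bar A).
\]
For $A\in\Ne$ every term vanishes, so $U_gAU_g$ does not depend on $g$ and $A\in\Ce$. Thus $\Ne=\Ce$.

The Fourier transform $|g\>\mapsto\prod_ks_k^{g_k}$ identifies $\Ha$ with $L^2(\Omega)$, where $\Omega$ is the space of sequences $(s_1,s_2,\dots)$ of independent uniform signs. It turns $X_k$ into multiplication by $s_k$. These operators generate the maximal abelian algebra $L^\infty(\Omega)$, so $\Ne=L^\infty(\Omega)$, which has no minimal projections. On this algebra $\Phi$ is the one-sided Bernoulli shift,
\[
\Phi(f)(s_1,s_2,\dots)=f(s_2,s_3,\dots).
\]
Therefore $\Ne_\infty$ is the tail algebra, which is $\mathbb CI$ by Kolmogorov's zero-one law, and $\Me_r=\mathbb CI$ by Theorem \ref{thm:main}.
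\end{proof}

\begin{rem}
By (iii) and Tomiyama's theorem, $\Ne$ is not the range of a normal conditional expectation. Moreover the fixed points lie in $\Me_r=\mathbb CI$, so the channel is irreducible, yet $\Ne$ is infinite dimensional. Hence Corollaries 1 and 2 of \cite{CJ} also need correction. Their proofs apply once $\Ne$ is replaced by $\Ne_\infty$. The existence of a decoherence decomposition in the sense of \cite{BO} is not affected: by Corollary \ref{coro:exp}, $B(\Ha)=\Ne_\infty\oplus\ker F$ is one for every channel with a faithful normal invariant state.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AFK} D. Amato, P. Facchi and A. Konderak, Attractor subspace and decoherence-free algebra of quantum dynamics, arXiv:2511.18021.

\bibitem{Arveson} W. Arveson, Asymptotic stability I: completely positive maps, \emph{Internat. J. Math.} 15 (2004), 289--312; arXiv:math/0304488.

\bibitem{BGKS} A. B\'atkai, U. Groh, D. Kunszenti-Kov\'acs and M. Schreiber, Decomposition of operator semigroups on W*-algebras, \emph{Semigroup Forum} 84 (2012), 8--24.

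\bibitem{BO} Ph. Blanchard and R. Olkiewicz, Decoherence induced transition from quantum to classical dynamics, \emph{Rev. Math. Phys.} 15 (2003), 217--243.

\bibitem{BJP} O. Bratteli, P. Jorgensen and G. Price, Endomorphisms of $B(\Ha)$, arXiv:funct-an/9408001.

\bibitem{CJ} R. Carbone and A. Jen\v cov\'a, On period, cycles and fixed points of a quantum channel, \emph{Ann. Henri Poincar\'e} 21 (2020), 155--188. Statements and numbering are quoted from arXiv:1905.00857.

\bibitem{choi} M.-D. Choi, A Schwarz inequality for positive linear maps on C*-algebras, \emph{Illinois J. Math.} 18 (1974), 565--574.

\bibitem{FSU} F. Fagnola, E. Sasso and V. Umanit\`a, Relationships between the decoherence-free algebra and the set of fixed points, arXiv:1712.00637.

\bibitem{FH} H. Freudenthal and W. Hurewicz, Dehnungen, Verk\"urzungen, Isometrien, \emph{Fund. Math.} 26 (1936), 120--122.

\bibitem{SU} E. Sasso and V. Umanit\`a, The general structure of the decoherence-free subalgebra for uniformly continuous quantum Markov semigroups, arXiv:2101.05121.

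\bibitem{Stormer} E. St\o rmer, Multiplicative properties of positive maps, \emph{Math. Scand.} 100 (2007), 184--192; arXiv:math/0607090.

\bibitem{tomiyama} J. Tomiyama, On the projection of norm one in W*-algebras, III, \emph{T\^ohoku Math. J.} 11 (1959), 125--129.

\end{thebibliography}

\end{document}
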